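\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\nz}{\nabla_0}
\newcommand{\dv}{\operatorname{div}_0}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Gradient regularity in the Heisenberg group]{A short proof of gradient regularity for quasilinear parabolic equations in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{subelliptic $p$-Laplacian, parabolic gradient estimates, right-invariant vector fields, Bernstein method}

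\begin{abstract}
Capogna, Citti and Garofalo proved that, for every $p\ge2$, weak solutions of equations in $\Hn$ of the type
$$\p_t u=\sum_{i=1}^{2n}X_i\Big((1+|\nz u|^2)^{\frac{p-2}2}X_iu\Big)$$
have H\"older continuous horizontal and vertical derivatives. We give a short proof, based on one weighted Caccioppoli inequality for difference quotients along left translations. It applies directly to the weak solution, and needs no Riemannian approximation, no estimate of the horizontal Hessian and no Morrey--Campanato theory.
\end{abstract}

\maketitle

\section{Introduction}

This note contains a new proof of the theorem of Capogna, Citti and Garofalo \cite{CCG} on the interior regularity of weak solutions of
\begin{equation}\label{eq}
\p_tu=\sum_{i=1}^{2n}X_iA_i(x,\nz u)\qquad\text{in }Q=\Om\times(0,T),
\end{equation}
where $\Om$ is an open subset of the Heisenberg group $\Hn$. We write the points of $\Hn=\R^{2n+1}$ as $x=(x_1,\dots,x_{2n},z)$, and use the left-invariant frame
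$$X_i=\p_i-\frac{x_{n+i}}2\p_z,\qquad X_{n+i}=\p_{n+i}+\frac{x_i}2\p_z,\qquad Z=\p_z=[X_i,X_{n+i}],\qquad i=1,\dots,n.$$
The horizontal gradient and divergence are $\nz u=(X_1u,\dots,X_{2n}u)$ and $\dv F=\sum_iX_iF_i$.

Fix $p\ge2$, $\delta>0$ and $0<\lambda\le\Lambda$, and put $\om(\xi)=(\delta+|\xi|^2)^{1/2}$. The map $A:\Om\times\R^{2n}\to\R^{2n}$ is locally Lipschitz and satisfies, for a.e. $(x,\xi)$ and all $\zeta\in\R^{2n}$,
\begin{equation}\label{structure}
\begin{cases}
\sum_{i,j}\p_{\xi_j}A_i(x,\xi)\zeta_i\zeta_j\ge\lambda\,\om(\xi)^{p-2}|\zeta|^2,\qquad |\p_{\xi_j}A_i(x,\xi)|\le\Lambda\,\om(\xi)^{p-2},\\[2pt]
|A_i(x,\xi)|+|\p_{x_j}A_i(x,\xi)|\le\Lambda\,\om(\xi)^{p-1}.
\end{cases}
\end{equation}
These are the conditions of \cite{CCG}, where the upper bound on $\p_\xi A$ is written for the quadratic form and used as above (see the proof of Lemma 3.5 there). The Sobolev spaces $W^{1,p}$ and $W^{1,p}_0$ are those defined by $\nz$. A \emph{weak solution} is a function $u\in L^p_{loc}((0,T),W^{1,p}_{loc}(\Om))$ which satisfies \eqref{eq} in the sense of distributions. Balls refer to the Carnot--Carath\'eodory distance $d$, and H\"older norms to the distance $d(x,y)+|t-s|^{1/2}$.

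\begin{thrm}\label{main}
Assume \eqref{structure}, with $p\ge2$ and $\delta>0$. There is $\alpha=\alpha(n,p,\Lambda/\lambda)\in(0,1)$ such that the following holds for every weak solution $u$ of \eqref{eq}, every ball $B\subset\subset\Om$ and all $0<t_1<t_2<T$.
\begin{itemize}
\item[(i)] The derivatives $\nz u$ and $Zu$ belong to $C^\alpha(B\times(t_1,t_2))$.
\item[(ii)] If $u\in L^p((0,T),W_0^{1,p}(\Om))$, then
\begin{equation}\label{est}
\|\nz u\|_{C^\alpha(B\times(t_1,t_2))}+\|Zu\|_{C^\alpha(B\times(t_1,t_2))}\le C\Big(\int_0^T\!\!\int_\Om(\delta+|\nz u|^2)^{\frac p2}\,dx\,dt\Big)^{\frac1p},
\end{equation}
where $C=C(n,p,\lambda,\Lambda,\delta,B,d(B,\p\Om),t_1,|\Om|)$.
\end{itemize}
\end{thrm}

Part (ii) is \cite[Theorem 1.1]{CCG}, without the hypothesis that $A$ admits Riemannian approximants, and with an exponent that depends on fewer parameters. Our list of parameters for $C$ differs from the one printed there, which allows $t_1=0$ and mentions neither $t_1$ nor the position of $B$. Both dependences are necessary, already for $p=2$; see Remark \ref{necessary}. We also let $C$ depend on $|\Om|$, and we do not know whether this can be avoided when $p>2$. The argument in \cite{CCG} does not decide this point either, since its constants depend on the supremum of the solution (see Lemma 2.4 there).

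Theorem \ref{main} is deduced from a local estimate. Given $(x_0,t_0)\in Q$ and $\rho>0$, set
$$B_r=B(x_0,r\rho),\qquad Q_r=B_r\times(t_0-r^2\rho^2,t_0),\qquad 1\le r\le6.$$

\begin{thrm}\label{local}
Assume \eqref{structure}, and let $u$ be a weak solution of \eqref{eq}. If $Q_6\subset\subset Q$ and $|x_0|+\|u\|_{L^p(Q_6)}\le K$, then
$$\|\nz u\|_{C^\alpha(Q_1)}+\|Zu\|_{C^\alpha(Q_1)}\le C(n,p,\lambda,\Lambda,\delta,\rho,K),$$
with $\alpha=\alpha(n,p,\Lambda/\lambda)\in(0,1)$.
\end{thrm}

The stationary theory was developed by Capogna \cite{Ca}, Domokos \cite{Do}, Manfredi and Mingione \cite{MM}, Mingione, Zatorska-Goldstein and Zhong \cite{MZZ}, Zhong \cite{Zh}, and Mukherjee and Zhong \cite{MZ}. The proof in \cite{CCG} follows \cite{Zh}. One approximates \eqref{eq} by Riemannian equations and differentiates these along the $X_i$. The resulting commutator terms are controlled by a chain of Caccioppoli inequalities which mix $Zu$ with the horizontal Hessian. H\"older continuity of $\nz u$ then comes from Morrey--Campanato estimates, and a comparison principle identifies the limit of the approximations. Capogna, Citti and Zhong \cite{CCZ} later showed that the approximants always exist. They also found a shorter route to the Lipschitz estimate, valid even for $\delta=0$, but it requires $p\le4$ and takes the smoothness from \cite{CCG} as an input. We know of no other proof for all $p\ge2$; see also the survey \cite{CCZ2}.

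Our argument combines two observations. First, left translations commute with the $X_i$. Hence the difference quotients $w$ of $u$ along any of the $2n+1$ \emph{right-invariant} vector fields solve a linear equation with no commutator terms. By itself this does not suffice for large $p$, because the Caccioppoli inequality for $w$ has on its right-hand side the integral of $|\nz u|^{p-2}|w|^q\eta^{p-2}|\nz\eta|^2$, and we only know that $\nz u\in L^p$. Second, if we differentiate in time $\int\eta^p(L^2+u^2)|w|^q$, with $L$ large, in place of $\int\eta^p|w|^q$, we gain the integral of $|\nz u|^p|w|^q\eta^p$ on the left-hand side. By Young's inequality, this removes the factor $|\nz u|^{p-2}$ from the right. What remains is essentially the Caccioppoli inequality of the heat equation, and one can continue as if $p$ were $2$.

Each of these devices has a history. Right-invariant derivatives were used in \cite{CCM} to obtain gradient bounds for the total variation flow, and in \cite{BB,BFG} for linear equations. The idea of applying the Harnack inequality to them appears, for the heat equation, in the introduction of \cite{CCR}. Weighting the gradient by a convex function of the solution is Bernstein's method, whose integral versions are classical \cite{LSU}. The boundedness of $u$ serves a related purpose in \cite[Lemma 2.4]{CCG}. Vertical difference quotients were used in \cite{Ca,Do}, and the integration by parts in our Lemma \ref{vertical} is a finite-difference form of those in \cite[Lemma 4.1]{CCZ} and \cite[Section 4]{CCZ2}. The only substantial results that we quote are the Sobolev inequality and the De Giorgi--Nash--Moser theorem for linear equations in $\Hn$. Both are used in \cite{CCG} as well.

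Section \ref{S:prelim} recalls the standard tools. The weighted inequality and the Lipschitz bound are proved in Section \ref{S:lip}. Theorem \ref{local} is proved in Section \ref{S:hold}, and Theorem \ref{main} in Section \ref{S:main}. We do not revisit the passage to higher regularity by Schauder theory, for which we refer to \cite{CCG}. The assumption $\delta>0$ is essential for us, notably in the last step of Proposition \ref{cacc} and in Section \ref{S:hold}.

\section{Preliminaries}\label{S:prelim}

Until the end of Section \ref{S:hold} we work in the setting of Theorem \ref{local}. The letters $c,C$ denote positive constants that depend only on the \emph{data} $n,p,\lambda,\Lambda,\delta,\rho,K$. In particular, they never depend on the exponent $q$ or on the increment $h$ introduced below. Suprema are essential suprema, and in $\sup_t\int_{B_r}$ the time ranges over the time interval of $Q_r$. A \emph{cutoff for $(r,R)$} is a smooth function $0\le\eta\le1$ which equals $1$ on $Q_r$, vanishes near the parabolic boundary of $Q_R$, and satisfies $|\nz\eta|+|\p_t\eta|\le C/(R-r)$.

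Integrating \eqref{structure} along the segment from $0$ to $\xi$ gives
\begin{equation}\label{coercive}
A(x,\xi)\cdot\xi\ge c\,\om(\xi)^p-C,\qquad |A(x,\xi)|\le C\om(\xi)^{p-1},
\end{equation}
with constants depending only on $n,p,\lambda,\Lambda,\delta$. For $q\ge2$ we shall use the function $G(s)=(1+s^2)^{q/2}$. Its second derivative
$$G''(s)=q(1+s^2)^{\frac{q-2}2}\Big(1+(q-2)\frac{s^2}{1+s^2}\Big)$$
is a nondecreasing function of $|s|$, and
\begin{equation}\label{G}
(1+s^2)^{\frac{q-2}2}\le G''(s)\le q^2(1+s^2)^{\frac{q-2}2},\qquad (G')^2\le2GG''.
\end{equation}
All our test functions are justified by the usual chain rule in time.

\begin{lemma}\label{chain}
Let $U=(u_1,\dots,u_m)$, where $u_k,\nz u_k\in L^p(Q_R)$ and $\p_tu_k=\dv F_k$ with $F_k\in L^{p/(p-1)}(Q_R)$. Let $H\in C^2(\R^m)$, and suppose that either $U$ or $D^2H$ is bounded. If $\eta$ is a cutoff for $(r,R)$, then for a.e. $s$
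$$\int_{B_R}\eta^pH(U)\Big|_{t=s}+\iint_{Q_R\cap\{t<s\}}\sum_kF_k\cdot\nz\big(\eta^p\,\p_kH(U)\big)=\iint_{Q_R\cap\{t<s\}}H(U)\,\p_t(\eta^p).$$
\end{lemma}

\begin{proof}
Mollify the equations in time, test the $k$-th one with $\eta^p\p_kH(U^\epsilon)$ on each time slice, and add. This gives the identity for the mollifications $U^\epsilon$, $F_k^\epsilon$. As $\epsilon\to0$ we have $U^\epsilon\to U$ and $\nz U^\epsilon\to\nz U$ in $L^p$, and $F_k^\epsilon\to F_k$ in $L^{p/(p-1)}$. Along a subsequence, $D^2H(U^\epsilon)\to D^2H(U)$ boundedly a.e. Since $p\ge2$, also $H(U^\epsilon)\to H(U)$ in $L^1$, and we may pass to the limit.
\end{proof}

Let $N=2n+2$. We recall the Sobolev inequality \cite{Fo}
\begin{equation}\label{sobolev}
\|g\|_{L^{Ns/(N-s)}}\le C(n,s)\|\nz g\|_{L^s},\qquad g\in W_0^{1,s}(\Hn),\quad 1<s<N.
\end{equation}
Moser's iteration \cite{Mo} will be applied twice, in the following form.

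\begin{lemma}\label{moser}
Let $b\ge0$, $q_0\ge2$ and $1\le\sigma\le5$. Let $v_1,\dots,v_m\ge1$, and suppose that $V=\max_jv_j$ belongs to $L^{q_0+b}(Q_{\sigma+1})$. Assume that
\begin{equation}\label{energy}
\sup_t\int_{B_r}v_j^q+\iint_{Q_r}\big|\nz v_j^{(q+b)/2}\big|^2\le C\Big(\frac q{R-r}\Big)^{p+2}\iint_{Q_R}V^{q+b}
\end{equation}
for all $j$, all $q\ge q_0$ and all $\sigma\le r<R\le\sigma+1$ for which the right-hand side is finite. Then
$$\sup_{Q_\sigma}V^{q_0}\le C\iint_{Q_{\sigma+1}}V^{q_0+b},$$
with a constant that also depends on $q_0$ and $m$.
\end{lemma}

\begin{proof}
Put $\kappa=1+2/N$ and $r'=(r+R)/2$, and let $\eta$ be a cutoff for $(r,r')$. We use H\"older's inequality and \eqref{sobolev} with $s=2$ on each time slice, and then \eqref{energy} for the radii $r',R$:
$$\iint_{Q_r}v_j^{\kappa q+b}\le C\Big(\sup_t\int_{B_r}v_j^q\Big)^{\frac2N}\iint_{Q_{r'}}\big|\nz(\eta v_j^{(q+b)/2})\big|^2\le C\bigg[\Big(\frac q{R-r}\Big)^{p+2}\iint_{Q_R}V^{q+b}\bigg]^\kappa.$$
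Sum over $j$, and set $q_k=\kappa^kq_0$, $r_k=\sigma+2^{-k}$ and $J_k=\iint_{Q_{r_k}}V^{q_k+b}$. By induction every $J_k$ is finite and $J_{k+1}\le(C^{k+1}J_k)^\kappa$. Since $\sum_k(k+1)\kappa^{-k}<\infty$, we obtain $\|V\|_{L^{q_k}(Q_\sigma)}^{q_0}\le J_k^{1/\kappa^k}\le CJ_0$. Now let $k\to\infty$.
\end{proof}

Finally, we state the linear De Giorgi--Nash--Moser theorem. Write $\cC_r=\cC_r(x,t)=B(x,r)\times(t-r^2,t)$.

\begin{thrm}[see \cite{CCR}]\label{linear}
Let $w\in L^\infty(\cC_{2r})$, with $\nz w\in L^2(\cC_{2r})$, solve $\p_tw=\dv(a\nz w+f)$. Suppose that $f$ is bounded and that the measurable matrix $a$ satisfies $a\zeta\cdot\zeta\ge\nu|\zeta|^2$ and $|a\zeta|\le\Gamma\nu|\zeta|$, for some constants $\nu,\Gamma>0$. Then
$$\|w\|_{C^\gamma(\cC_r)}\le C_0\big(\|w\|_{L^\infty(\cC_{2r})}+\|f\|_{L^\infty(\cC_{2r})}\big).$$
Here $\gamma=\gamma(n,\Gamma)\in(0,1)$, and $C_0$ depends only on $n,\Gamma,r$ and on a bound for $\nu+\nu^{-1}$.
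\end{thrm}

This is the standard consequence of the Harnack inequality \cite[Theorem 1.2]{CCR}. Indeed, a change of the time scale reduces matters to $\nu=1$. The Harnack inequality, carried to all cylinders by translations and dilations, then gives $\operatorname{osc}_{\cC_s}w\le\theta\operatorname{osc}_{\cC_{3s}}w+C(n,\Gamma)s\|f\|_\infty$ with $\theta=\theta(n,\Gamma)<1$, and one iterates.

\section{A Caccioppoli type inequality and Lipschitz regularity of $u$}\label{S:lip}

The goal of this section is the following bound.

\begin{thrm}\label{lip}
One has $|\nz u|+|Zu|\le C$ a.e. in $Q_2$.
\end{thrm}

The first step, the boundedness of $u$, is classical. We include the proof for completeness.

\begin{lemma}\label{bounded}
One has $\sup_{Q_5}|u|+\iint_{Q_5}|\nz u|^p\le C$.
\end{lemma}

\begin{proof}
Let $q\ge2$ and $5\le r<R\le6$, and let $\eta$ be a cutoff for $(r,R)$. Write $v=(1+u^2)^{1/2}$ and $\om=\om(\nz u)$. Define $G_\ell$ by $G_\ell(0)=1$, $G_\ell'(0)=0$ and $G_\ell''=\min(G'',\ell)$. Then $|G_\ell'(s)|\le|s|G_\ell''(s)$, so \eqref{coercive} and Young's inequality give
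$$A(x,\nz u)\cdot\nz\big(\eta^pG_\ell'(u)\big)\ge G_\ell''(u)\big(c\,\eta^p\om^p-C-C|u|^p|\nz\eta|^p\big).$$
Apply Lemma \ref{chain} with $H=G_\ell$ and let $\ell\to\infty$. By monotone convergence and \eqref{G},
$$\sup_t\int_{B_r}v^q+\iint_{Q_r}v^{q-2}\om^p\le\frac{Cq^2}{(R-r)^p}\iint_{Q_R}v^{q+p-2}.$$
The case $q=2$ is the bound for $\nz u$. Moreover,
$$\big|\nz v^{(q+p-2)/2}\big|^2\le Cq^2v^{q+p-4}\om^2\le Cq^2\big(v^{q-2}\om^p+v^{q+p-2}\big).$$
Hence Lemma \ref{moser} applies to $v$, with $b=p-2$, $q_0=2$ and $\sigma=5$.
\end{proof}

The right-invariant vector fields of $\Hn$ are spanned by
\begin{equation}\label{Y}
Y_i=X_i+x_{n+i}Z,\qquad Y_{n+i}=X_{n+i}-x_iZ\quad(i=1,\dots,n),\qquad Y_{2n+1}=Z.
\end{equation}
Fix $j\in\{1,\dots,2n+1\}$ and let $\tau_h$ be the flow of $Y_j$. It is a left translation, so it preserves Lebesgue measure and $X_i(g\circ\tau_h)=(X_ig)\circ\tau_h$. We only consider $h\neq0$ so small that $\tau_s(B_4)\subset B_5$ for $|s|\le|h|$. In $Q_4$ we define
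$$u^h(x,t)=u(\tau_hx,t),\qquad w=\frac{u^h-u}h,\qquad v=(1+w^2)^{\frac12},\qquad\mu=\big(\delta+|\nz u|^2+|\nz u^h|^2\big)^{\frac12}.$$
By Lemma \ref{bounded}, $w$ is bounded for each fixed $h$, and $\iint_{Q_4}\mu^p\le C$.

\begin{lemma}\label{diff}
In $Q_4$ one has $\p_tw=\dv(a\nz w+f)$, where $|f|\le C\mu^{p-1}$ and
\begin{equation}\label{a}
a\zeta\cdot\zeta\ge c(p)\lambda\,\mu^{p-2}|\zeta|^2,\qquad|a\zeta|\le C(n,p)\Lambda\,\mu^{p-2}|\zeta|.
\end{equation}
\end{lemma}

\begin{proof}
The translate solves $\p_tu^h=\dv A(\tau_hx,\nz u^h)$. Subtracting \eqref{eq}, we obtain the equation for $w$ with
$$a=\int_0^1\p_\xi A\big(x,(1-s)\nz u+s\nz u^h\big)\,ds,\qquad f=\frac{A(\tau_hx,\nz u^h)-A(x,\nz u^h)}h.$$
The bounds follow from \eqref{structure}. For $f$, note that $Y_j$ has bounded coefficients in $B_5$. For the lower bound on $a$, note that $|(1-s)\xi+s\xi'|\ge\frac12\max(|\xi|,|\xi'|)$ on a quarter of the interval $[0,1]$. (If $A$ is not $C^1$ in $\xi$, mollify it in $\xi$ and take a weak$^*$ limit of the bounded matrices $\mu^{2-p}a$.)
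\end{proof}

The next estimate is the main point of the proof. Observe that the term $v^q$ on its right-hand side carries no power of $\mu$.

\begin{prop}\label{cacc}
For all $q\ge p$ and $2\le r<R\le4$,
\begin{equation}\label{key}
\sup_t\int_{B_r}v^q+\iint_{Q_r}v^{q-2}|\nz w|^2\le\frac{Cq^p}{(R-r)^p}\iint_{Q_R}\big(v^q+\mu^pv^{q-p}\big).
\end{equation}
\end{prop}

\begin{proof}
Put $u_1=u$ and $u_2=u^h$. Then $\p_tu_k=\dv F_k$ and $\p_tw=\dv F$, where $F_1=A(x,\nz u)$, $F_2=A(\tau_hx,\nz u^h)$ and $F=a\nz w+f$. With $e=|\nz w|+\mu$, we infer from \eqref{coercive} and Lemma \ref{diff} that
\begin{equation}\label{flux}
\begin{aligned}
\textstyle\sum_kF_k\cdot\nz u_k&\ge c\mu^p-C,&\qquad|F_k|&\le C\mu^{p-1},\\
F\cdot\nz w&\ge c\mu^{p-2}e^2-C\mu^p,&|F|&\le C\mu^{p-2}e.
\end{aligned}
\end{equation}
Let $L\ge1+\sup_{Q_5}|u|$ be a constant to be chosen, and set
$$\Phi=L^2+u_1^2+u_2^2,\qquad\text{so that}\qquad L^2\le\Phi\le3L^2,\qquad|\nz\Phi|\le C\mu.$$
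Let $\eta$ be a cutoff for $(r,R)$. We evaluate $G,G',G''$ at $w$, so that $G=v^q$. Lemma \ref{chain}, with $U=(u_1,u_2,w)$ and $H=\Phi G$, gives
\begin{equation}\label{identity}
\int_{B_R}\eta^p\Phi G\Big|_{t=s}+\iint_{Q_R\cap\{t<s\}}(I_1+I_2+I_3)=\iint_{Q_R\cap\{t<s\}}\Phi G\,\p_t(\eta^p),
\end{equation}
where
\begin{align*}
I_1&=\eta^p\Big(\Phi G''\,F\cdot\nz w+2G\sum\nolimits_kF_k\cdot\nz u_k\Big),\\
I_2&=\eta^pG'\Big(F\cdot\nz\Phi+2\sum\nolimits_ku_kF_k\cdot\nz w\Big),\\
I_3&=\Big(\Phi G'F+2G\sum\nolimits_ku_kF_k\Big)\cdot\nz(\eta^p).
\end{align*}
We estimate these terms pointwise by means of
$$D=\eta^pG''\mu^{p-2}e^2,\qquad S=\eta^pG\mu^p.$$
From \eqref{flux} and $|G'|\le(2GG'')^{1/2}$ we get, with constants independent of $L$,
\begin{align*}
I_1&\ge c(L^2D+S)-CL^2\eta^pG''\mu^p-CG,\\
|I_2|&\le C\eta^p|G'|\mu^{p-1}e\le C(DS)^{\frac12}\le CL^{-1}(L^2D+S),\\
|I_3|&\le CL^2\eta^{p-1}|\nz\eta|\big(|G'|\mu^{p-2}e+G\mu^{p-1}\big)\le CL^2\big(D^{\frac12}S^{\frac12-\frac1p}+S^{1-\frac1p}\big)\,G^{\frac1p}|\nz\eta|.
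\end{align*}
Fix $L$, depending only on the data, so large that $|I_2|$ is at most half of the term $c(L^2D+S)$ in the first line. The third line gives $|I_3|\le C(D+S)^{1-1/p}G^{1/p}|\nz\eta|$, and so by Young's inequality
$$I_1+I_2+I_3\ge c(D+S)-C\eta^pG''\mu^p-C(1+|\nz\eta|^p)G.$$
For the middle term we use \eqref{G}, and distinguish whether or not $v$ exceeds a large multiple of $q$:
$$CG''\le Cq^2v^{q-2}\le cv^q+C'q^pv^{q-p}.$$
The contribution of $cv^q$ is absorbed by $cS$. Therefore
$$I_1+I_2+I_3\ge cD-Cq^p\mu^pv^{q-p}-C(1+|\nz\eta|^p)v^q.$$
We insert this in \eqref{identity}. Since $D\ge\delta^{(p-2)/2}\eta^pv^{q-2}|\nz w|^2$, the estimate \eqref{key} follows.
\end{proof}

To start the iteration we need to know that $Zu$ is a function. This is the only step in which a commutator appears.

\begin{lemma}\label{vertical}
The distribution $Zu$ belongs to $L^p(Q_3)$, and $\|Zu\|_{L^p(Q_3)}\le C$.
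\end{lemma}

\begin{proof}
Take $j=2n+1$ and let $\bar u=\int_0^1u^{sh}\,ds$. By Lemma \ref{bounded}, $\|\nz\bar u\|_{L^p(Q_4)}\le C$. In the sense of distributions,
$$w=Z\bar u=X_1(X_{n+1}\bar u)-X_{n+1}(X_1\bar u).$$
Let $3\le r<R\le4$ and $r'=(r+R)/2$, and let $\eta$ be a cutoff for $(r,r')$. On each time slice we test the last identity with $\eta v^{p-2}w$. Since $v^p=v^{p-2}w^2+v^{p-2}$ and $v\ge1$, the function $\Psi(r)=\iint_{Q_r}v^p$ satisfies
\begin{align*}
\Psi(r)&\le C\iint_{Q_{r'}}|\nz\bar u|\,v^{p-2}|\nz w|+\frac C{R-r}\iint_{Q_{r'}}(1+|\nz\bar u|)\,v^{p-1}\\
&\le C\,\Psi(R)^{\frac12-\frac1p}\Big(\iint_{Q_{r'}}v^{p-2}|\nz w|^2\Big)^{\frac12}+\frac C{R-r}\Psi(R)^{1-\frac1p},
\end{align*}
by H\"older's inequality. Now apply \eqref{key} with $q=p$, and note that $\iint_{Q_R}\mu^p\le C\le C'\Psi(R)$. This gives
$$\Psi(r)\le C(R-r)^{-p/2}\,\Psi(R)^\theta,\qquad\theta=1-1/p.$$
Iterating along the radii $4-2^{-i}$, we find
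$$\Psi(3)\le\Psi(4)^{\theta^k}\prod_{i=0}^{k-1}\big(C2^{(i+1)p/2}\big)^{\theta^i}.$$
For fixed $h$ the number $\Psi(4)$ is finite, so letting $k\to\infty$ yields $\Psi(3)\le C$. Thus the vertical difference quotients of $u$ are bounded in $L^p(Q_3)$ uniformly in $h$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
Let $v_j=(1+|Y_ju|^2)^{1/2}$ for $j=1,\dots,2n+1$, and $V=\max_jv_j$. By \eqref{Y} and Lemmas \ref{bounded} and \ref{vertical},
$$\|V\|_{L^p(Q_3)}\le C,\qquad|\nz u|+|Zu|\le CV\quad\text{in }Q_3.$$
Suppose that $V\in L^q(Q_R)$, where $q\ge p$ and $2\le r<R\le3$, and put $r'=(r+R)/2$. Fix $j$ and let $h\to0$. By the continuity of translations in $L^q$,
$$w=\int_0^1(Y_ju)^{sh}\,ds\to Y_ju\qquad\text{and}\qquad\mu\to(\delta+2|\nz u|^2)^{\frac12}\le CV\qquad\text{in }L^q(Q_{r'}).$$
Hence $v^{q/2}\to v_j^{q/2}$ in $L^2(Q_{r'})$, and
$$\lim_{h\to0}\iint_{Q_{r'}}\big(v^q+\mu^pv^{q-p}\big)\le C\iint_{Q_R}V^q.$$
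This constant does not depend on $q$, because $\mu$ is raised to the fixed power $p$. We also have $|\nz v^{q/2}|^2\le q^2v^{q-2}|\nz w|^2$. By Fatou's lemma and weak lower semicontinuity, \eqref{key} for the radii $r,r'$ therefore gives \eqref{energy} with $b=0$. Lemma \ref{moser}, with $q_0=p$ and $\sigma=2$, shows that $V\le C$ in $Q_2$.
\end{proof}

\section{H\"older regularity of derivatives of $u$}\label{S:hold}

Once the gradient is bounded, the equation in Lemma \ref{diff} is covered by the linear theory, for every $j$. We apply Theorem \ref{linear} twice. The second application only serves to make the exponent independent of $u$.

\begin{proof}[Proof of Theorem \ref{local}]
By Theorem \ref{lip}, for every $j$ and all small $h$ we have
$$|w|+|f|\le C,\qquad\sqrt\delta\le\mu\le C\qquad\text{in }Q_{7/4}.$$
In view of \eqref{a}, Theorem \ref{linear} applies with $r=\rho/8$ at every point of $Q_{3/2}$, with $\nu$ and $\Gamma$ depending on the data. Thus $\|w\|_{C^\gamma(Q_{3/2})}\le C$ for some $\gamma>0$ depending on the data. Letting $h\to0$, we get the same bound for $Y_ju$, and then by \eqref{Y} for $Zu$ and $\nz u$.

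Consequently, there is $r\in(0,\rho/8]$, depending only on the data, with the following property. If $(x,t)\in Q_1$ and $\xi_0=\nz u(x,t)$, then for all small $h$
$$|\nz u-\xi_0|\le\sqrt\delta\quad\text{and}\quad|\nz u^h-\xi_0|\le\sqrt\delta\qquad\text{in }\cC_{2r}(x,t).$$
In this cylinder $\frac13\om(\xi_0)^2\le\mu^2\le5\,\om(\xi_0)^2$. By \eqref{a}, Theorem \ref{linear} now applies with $\nu=c(p)\lambda\,\om(\xi_0)^{p-2}\in[c,C]$ and $\Gamma=C(n,p)\Lambda/\lambda$. Setting $\alpha=\gamma(n,\Gamma)$, we obtain $\|w\|_{C^\alpha(\cC_r(x,t))}\le C$ for all $(x,t)\in Q_1$, and hence $\|w\|_{C^\alpha(Q_1)}\le C$. We conclude as before, by letting $h\to0$ and using \eqref{Y}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S:main}

In this section the constants depend on the parameters listed in Theorem \ref{main}(ii).

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho=\frac17\min\{1,d(B,\p\Om),\sqrt{t_1}\}$, and consider the cylinders $Q_6$ with vertex $(x_0,t_0)\in B\times(t_1,t_2)$. They lie in a fixed compact subset of $\Om\times(t_1/4,T)$. Any two points of $B\times(t_1,t_2)$ at distance less than $\rho$ belong to the closure of one of the corresponding cylinders $Q_1$. Hence Theorem \ref{local} implies (i). It also bounds the left-hand side $\mathcal N(u)$ of \eqref{est} in terms of any common bound for the norms $\|u\|_{L^p(Q_6)}$.

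To prove (ii), denote by $E$ the integral in \eqref{est}. We may assume that $|\Om|<\infty$, since otherwise $E=\infty$. Note that $E\ge\delta^{p/2}|B|t_1\ge c$. From \eqref{sobolev} with $s=Np/(N+p)$ and H\"older's inequality,
\begin{equation}\label{poincare}
\int_\Om|u|^p\,dx\le C\int_\Om|\nz u|^p\,dx\qquad\text{for a.e. }t.
\end{equation}

Suppose first that $p=2$, and let $M=1+E^{1/2}$. The function $u/M$ solves \eqref{eq} with $A$ replaced by $M^{-1}A(x,M\xi)$, which still satisfies \eqref{structure}. By \eqref{poincare}, $\|u/M\|_{L^2(Q)}\le C$. Hence $\mathcal N(u)=M\mathcal N(u/M)\le CM\le CE^{1/2}$.

Suppose now that $p>2$. Since $\p_tu\in L^{p/(p-1)}((0,T),W_0^{1,p}(\Om)^*)$ and $W_0^{1,p}(\Om)\subset L^2(\Om)$, we may test the equation with $u$. The function $y(t)=\int_\Om u^2\,dx$ is absolutely continuous, and by \eqref{coercive} and \eqref{poincare}
\begin{equation}\label{ode}
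y'=-2\int_\Om A(x,\nz u)\cdot\nz u\,dx\le C-c\int_\Om|u|^p\,dx.
\end{equation}
H\"older's inequality then gives $y'\le C-cy^{p/2}$. For large $C_1$, the function $C_1(1+t^{-2/(p-2)})$ satisfies the opposite inequality, and it tends to infinity as $t\to0$. It therefore lies above $y$, so $y\le C$ on $[t_1/4,T)$. Integrating \eqref{ode} over the time interval of $Q_6$, we find $\|u\|_{L^p(Q_6)}\le C$ for each of our cylinders. Hence $\mathcal N(u)\le C\le C'E^{1/p}$.
\end{proof}

\begin{rmrk}\label{necessary}
The constant in \eqref{est} must depend on $t_1$ and on the position of $B$. In both examples $p=2$ and $\delta=1$.

(a) Let $A(x,\xi)=\xi$, let $\Om$ be bounded, and let $u$ solve the Cauchy--Dirichlet problem with initial datum $g\in C_0^\infty(B)$. Then $E\le|\Om|T+\frac12\|g\|_{L^2}^2$, and $\nz u(\cdot,t)\to\nz g$ in $L^2$ as $t\to0$. If \eqref{est} held uniformly as $t_1\to0$, we would have $\|\nz g\|_{L^2}\le C(1+\|g\|_{L^2})$ for all such $g$, which is false.

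(b) Let $A(x,\xi)=\xi+(\sin z)e_1$, and let $B$ and $\Om$ be the balls of radii $1$ and $2$ centered at $2ke_{n+1}$, where the $e_i$ are the coordinate vectors. The stationary solution $u_k\in W_0^{1,2}(\Om)$ has energy bounded independently of $k$. After a left translation, it solves $\dv(\nz u_k+\sin(z-kx_1)e_1)=0$ in $B(0,2)$. Testing with $k^{-1}\psi\cos(z-kx_1)$, where $\psi\in C_0^\infty(B(0,1))$, gives
$$\int\psi\,X_1u_k\,\sin(z-kx_1)\,dx\longrightarrow-\frac12\int\psi\,dx\qquad\text{as }k\to\infty.$$
If $X_1u_k$ were bounded in $C^\alpha(B(0,1))$, the limit would be $0$, by the Arzel\`a--Ascoli theorem and the Riemann--Lebesgue lemma.
\end{rmrk}

\end{document}
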